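# Optimal error bounds for phase field finite element methods for elliptic surface PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the error theorem of Barrett, Deckelnick and Styles for a phase field method with numerical quadrature and interface width $\varepsilon=\gamma h$. For their unchanged scheme, we remove a factor $\sqrt\gamma$ from the $H^1(\Gamma)$ bound, up to a logarithm in one term for some quadrature degrees, and we prove an $L^2(\Gamma)$ bound. We show that their quadrature term is sharp, so the scheme can fail to converge for fixed $\gamma$. We then give a corrected scheme, still using only standard quadrature on whole elements. It converges with the optimal orders $h^k$ in $H^1(\Gamma)$ and $h^{k+1}$ in $L^2(\Gamma)$, for every degree $k$ and every fixed $\gamma\ge1$.

## 1. Known and new results

Let $\Gamma\subset\mathbb R^N$, $N\in\{2,3\}$, be a smooth closed connected hypersurface. Let $d$ be its signed distance function, $\nu=\nabla d$, $p(x)=x-d(x)\nu(x)$, and $g^e=g\circ p$. We consider
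$$Lu:=-\operatorname{div}_\Gamma(A\nabla_\Gamma u)+a_0u=f\quad\text{on }\Gamma,\tag{1}$$
where $A$ is symmetric and uniformly positive definite, $A\nu=\nu$, and $\inf a_0>0$.

A fixed neighbourhood of $\Gamma$ carries a conforming shape-regular simplicial mesh of size $h$. We write $I_h$ for Lagrange interpolation and $Q_T$ for the affine image on $T$ of a fixed quadrature rule. Throughout, $\varepsilon=\gamma h$. Constants never depend on $h$, $f$, or the position of $\Gamma$ in the mesh.

### 1.1 The best previous result

Let $\Gamma=\{\phi=0\}$, with $\phi$ smooth and $0<c_0\le|\nabla\phi|\le c_1$. Let the rule have positive weights and be exact for degree $q$. Put $\varrho=\sigma(\phi/\varepsilon)$, where $\sigma(t)=\cos^{2q+2}t$ for $|t|\le\pi/2$ and $\sigma(t)=0$ otherwise.

Let $D_h$ be the union of the elements whose quadrature points all satisfy $|\phi|\le\varepsilon\arccos(1/\gamma)$. Let $W_h$ be the continuous piecewise affine functions on $D_h$. The scheme of Barrett, Deckelnick and Styles [1] finds $\tilde u_h\in W_h$ with $b_h(\tilde u_h,v)=m_h(v)$ for all $v\in W_h$, where
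$$b_h(w,v)=\frac1\varepsilon\sum_{T\subset D_h}Q_T\big[\varrho\,(I_hA^e\,\nabla w\cdot\nabla v+I_ha_0^e\,wv)\big]\,|\nabla I_h\phi|,$$
$$m_h(v)=\frac1\varepsilon\sum_{T\subset D_h}Q_T[\varrho\,I_hf^e\,v]\,|\nabla I_h\phi|.$$
Their hypotheses are:

**(H)** $A\in C^2(\Gamma)$ and $a_0,f\in W^{1,\infty}(\Gamma)$; $\varepsilon$ is small; $\arccos(1/\gamma)>c_1/\gamma$; and $\operatorname{diam}T\ge ch$ whenever $|T\cap\Gamma|>0$.

Set $\delta=h+\varepsilon^2+\gamma^{-q-1}$ and $\|v\|_\varrho^2=\varepsilon^{-1}\sum_{T\subset D_h}Q_T[\varrho(v^2+|\nabla v|^2)]$. Their main theorem states that, under (H),
$$\|I_hu^*-\tilde u_h\|_\varrho\le C\delta\|f\|_{W^{1,\infty}},\qquad \|u-\tilde u_h\|_{H^1(\Gamma)}\le C\sqrt\gamma\,\delta\,\|f\|_{W^{1,\infty}}.\tag{2}$$
The extension $u^*$ is recalled in Section 2. These bounds give no convergence for fixed $\gamma$, and no choice of $\gamma$ makes the second better than $h^{1-1/(2q+2)}$. The experiments in [1] suggest a better $L^2$ bound, but none is proved.

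To my knowledge, (2) is the best existing result for a phase field method for (1) that accounts for quadrature. Optimal orders are known for trace, narrow band and related methods [2–5], which integrate over intersections of elements with a surface or a band. The whole-element methods of [6, 7] concern bulk domains.

### 1.2 New results for the unchanged scheme

**Theorem 1.** Assume (H). Let $\ell=1$ if $q\ge2$ is even, and $\ell=1+\log\gamma$ otherwise. Then, with $C$ independent of $\gamma$,
$$\|u-\tilde u_h\|_{H^1(\Gamma)}\le C\big(h+\varepsilon^2+\ell\,\gamma^{-q-1}\big)\|f\|_{W^{1,\infty}}.\tag{3}$$
If also $a_0,f\in W^{2,\infty}(\Gamma)$, then
$$\|u-\tilde u_h\|_{L^2(\Gamma)}\le C\big(h/\gamma+\varepsilon^2+\gamma^{-q-1}\big)\|f\|_{W^{2,\infty}}.\tag{4}$$

In particular, $q\ge2$ and $\varepsilon=\sqrt h$ give the optimal order $h$ in $H^1(\Gamma)$. I do not know whether the logarithm is needed. The term $\gamma^{-q-1}$ is needed:

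**Theorem 2.** Let $N=2$, $\phi=|x|^2-1$, $A=I$, $a_0=1$, $u=x_1^2-x_2^2$ on $\Gamma$, and $f=5u$. Suppose the rule is not exact for degree $q+1$. There are $c,\gamma_1>0$ such that, for each fixed $\gamma\ge\gamma_1$, some family of quasi-uniform meshes satisfies
$$\liminf_{h\to0}\|u-\tilde u_h\|_{L^2(\Gamma)}\ge c\,\gamma^{-q-1}.$$
The mesh constants do not depend on $\gamma$.

### 1.3 A corrected scheme of optimal order

Fix $k\ge1$ and $\gamma\ge1$, and let the mesh be quasi-uniform. Call a vertex $z$ *marked* if $|d(z)|\le\varepsilon$. The *band* $\Omega_h$ is the union of the elements having a marked vertex. Let $V_h$ be the continuous Lagrange space of degree $k$ on $\Omega_h$.

Let $\chi$ be the indicator function of $\{d>0\}$. As phase field, take **any** continuous piecewise affine $\chi_h$ with $0\le\chi_h\le1$ and $\chi_h=\chi$ at the unmarked vertices. Define
$$M=I-d\,\nabla\nu,\qquad J=\det M,\qquad Gv=M^{-1}(I-\nu\nu^T)\nabla v,\qquad\partial_\nu v=\nu\cdot\nabla v,$$
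and, for a parameter $\tau>0$,
$$\begin{aligned}a(w,v)&=\int_{\Omega_h}\Big[\partial_\nu\chi_h\,(A^eGw\cdot Gv+a_0^ewv)-A^eG\chi_h\cdot(Gw\,\partial_\nu v+Gv\,\partial_\nu w)+\frac\tau h\,\partial_\nu w\,\partial_\nu v\Big]J\,dx,\\ l(v)&=\int_{\Omega_h}\partial_\nu\chi_h\,f^ev\,J\,dx.\end{aligned}$$

To obtain $a_h$ and $l_h$, replace $d,\nu,A^e,a_0^e,f^e$ everywhere by their degree $k$ interpolants, and replace $\int_T$ by $Q_T$. The scheme finds $u_h\in V_h$ with
$$a_h(u_h,v)=l_h(v)\qquad\text{for all }v\in V_h.\tag{5}$$
Its geometric input is the closest point and the normal at each Lagrange node. No curvatures or cut elements are computed.

**Theorem 3.** Let the rule be exact for degree $2k-1$, and let $A,a_0,f\in W^{k,\infty}(\Gamma)$. There is $\tau_0$ such that the following holds for each fixed $\tau\ge\tau_0$ and all small $h$. The system (5) is symmetric positive definite, has $O(h^{1-N})$ unknowns and condition number $O(h^{-2})$, and
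$$\|u-u_h\|_{H^1(\Gamma)}+h^{-1/2}\|u^e-u_h\|_{H^1(\Omega_h)}\le Ch^k\|f\|_{W^{k,\infty}}.\tag{6}$$
If $A,a_0,f\in W^{k+1,\infty}(\Gamma)$, then also
$$\|u-u_h\|_{L^2(\Gamma)}\le Ch^{k+1}\|f\|_{W^{k+1,\infty}}.\tag{7}$$
The constants may depend on $k,\gamma,\tau$, but not on the choice of $\chi_h$.

For $k=1$, one quadrature point per element suffices.

**Borrowed ideas.** The exact extension by $G$ and $J$ appears in Chu and Tsai [8], and the normal derivative penalty in [3, 4]. Engquist, Tornberg and Tsai [9] discuss the inconsistency of smoothed delta functions of width $O(h)$. Towers [10] builds delta functions from discrete gradients of Heaviside functions. The new ingredients in Theorem 3 are the $G\chi_h$ term, which makes every $\chi_h$ exactly consistent, and a stability proof that allows $\partial_\nu\chi_h$ to change sign.

The proof of (3) uses Campanato iteration, applied to finite elements by Dolzmann [11], and a compactness argument in the style of Avellaneda and Lin [12].

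## 2. The residual of the unchanged scheme

In Sections 2–4, $I_h$ has degree one and constants are independent of $\gamma$. For bounded $\gamma$, Theorem 1 follows from (2). We may therefore assume that $\gamma$ exceeds any fixed constant. In particular,
$$\hat\varepsilon:=\varepsilon\arccos(1/\gamma)-c_1h\ge\varepsilon.$$
Put $S=\{|\phi|<\hat\varepsilon\}$. Besides (2), we use the following facts from [1].

**(B1)** There is a $C^2$ retraction $\Pi$ onto $\Gamma$ with $|\Pi-p|\le C\phi^2$, such that $(y,s)=(\Pi(x),\phi(x))$ are $C^2$ coordinates near $\Gamma$. In them, $|\nabla\phi|\,dx=(1+O(s))\,dS\,ds$. The extension $g^*=g\circ\Pi$ satisfies $\|g^*\|_{H^i(\{|\phi|<r\})}\le C\sqrt r\|g\|_{H^i(\Gamma)}$ for $i\le2$.

**(B2)** We have $S\subset D_h\subset\{|\phi|<C\varepsilon\}$, and $\varrho\le C\gamma^{-2q-2}$ on $D_h\setminus S$. For $v\in W_h$,
$$\varepsilon^{-1}\int_{D_h}\varrho\,(v^2+|\nabla v|^2)\le C\|v\|_\varrho^2.$$

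**(B3)** For $v\in H^1(S)$,
$$\int_S\varrho|\nabla\phi|\big(A^*\nabla u^*\cdot\nabla v+(a_0^*u^*-f^*)v\big)=\int_S\varrho|\nabla\phi|\,\phi Rv.$$
Here $R=\sum_{1\le|\kappa|\le2}(b_\kappa+\phi c_\kappa)(D_\Gamma^\kappa u)^*$, with fixed $b_\kappa\in C^1$ and $c_\kappa\in C^0$.

**(B4)** If $Lz=g\in L^2(\Gamma)$ and $v\in W_h$, then
$$\Big|b_h(I_hz^*,v)-\varepsilon^{-1}\int_{D_h}\varrho|\nabla\phi|\,g^*v\Big|\le C\delta\|g\|_{L^2(\Gamma)}\|v\|_\varrho.$$
This combines the estimates of $S_1$ and $S_3$ in [1, Section 3], which hold for an arbitrary test function in $W_h$.

Let $j=1$ when proving (3) and $j=2$ when proving (4), and normalise $\|f\|_{W^{j,\infty}}=1$. Schauder theory gives $\|u\|_{C^2}\le C$. Hence $|R|\le C$ and $R(y,s)=R(y,0)+O(s)$. Put
$$w=I_hu^*-\tilde u_h,\qquad\alpha=I_hu^*-u^*,\qquad\beta=I_h\phi-\phi,\qquad\mathbf n=\nabla\phi/|\nabla\phi|,$$
$$X=|\nabla\phi|A^*\nabla\alpha+(\mathbf n\cdot\nabla\beta)A^*\nabla u^*,\qquad Y=(\mathbf n\cdot\nabla\beta)(a_0^*u^*-f^*).$$
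These quantities have the following structure.

**(S)** $Y$ and the components of $X$ are finite sums of terms $c\,\partial_i\psi$, where $\|c\|_{W^{1,\infty}}\le C$ and $\psi\in\{\alpha,\beta\}$ is Lipschitz with $|\psi|+h|\nabla\psi|\le Ch^2$.

Define $\omega=\gamma^{-q-1}\big((|\phi|+h)/\varepsilon+\varepsilon\big)$ if $q\ge2$ is even, and $\omega=\gamma^{-q-1}$ otherwise.

**Lemma 4.** For $v\in W_h$,
$$\varepsilon\,b_h(w,v)=\int_S\varrho\,\big(X\cdot\nabla v+Yv+|\nabla\phi|\phi Rv\big)+\mathcal E(v),$$
where
$$|\mathcal E(v)|\le C\int_{D_h}\big[(h^2+\phi^2+\omega)(|v|+|\nabla v|)+h^j|v|\big].$$

*Proof.* We have $b_h(w,v)=b_h(I_hu^*,v)-m_h(v)$. On each element, the factors other than $\varrho$, $v$ and $\nabla v$ are affine and bounded in $W^{1,\infty}$. Replacing $Q_T$ by $\int_T$ therefore costs at most
$$Ch^{q+1}\|\varrho\|_{W^{q+1,\infty}(T)}\|v\|_{W^{1,1}(T)}\le C\gamma^{-q-1}\Big(\sup_T|\sigma^{(q+1)}(\phi/\varepsilon)|+\varepsilon\Big)\|v\|_{W^{1,1}(T)}.$$
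For even $q$, the function $\sigma^{(q+1)}$ is odd and Lipschitz. In all cases the cost is thus at most $C\int_T\omega(|v|+|\nabla v|)$.

On $D_h\setminus S$ we have $\varrho\le C\omega$, so that part of the integral also goes into $\mathcal E$. On $S$, insert
$$I_hA^e=A^*+O(h^2+\phi^2),\qquad|\nabla I_h\phi|=|\nabla\phi|+\mathbf n\cdot\nabla\beta+O(h^2),$$
$$I_ha_0^e=a_0^*+O(h^j+\phi^2),\qquad I_hf^e=f^*+O(h^j+\phi^2),\qquad I_hu^*=u^*+\alpha,$$
and apply (B3). ∎

**Lemma 5.** Let $Lz=g$, and let $\bar\sigma=\varepsilon^{-1}\int_{-\hat\varepsilon}^{\hat\varepsilon}\sigma(s/\varepsilon)\,ds$, so that $c\le\bar\sigma\le C$. Then
$$\Big|b_h(w,I_hz^*)-\bar\sigma\int_\Gamma gw\Big|\le C(\varepsilon+\gamma^{-q-1})^2\|g\|_{L^2(\Gamma)}.$$

*Proof.* Let $\|g\|_{L^2}=1$. By symmetry and (B4), replacing $b_h(w,I_hz^*)$ by $\varepsilon^{-1}\int_{D_h}\varrho|\nabla\phi|g^*w$ costs $C\delta\|w\|_\varrho$. By (B2), dropping $D_h\setminus S$ costs $C\gamma^{-q-1}\|w\|_\varrho$.

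Now use the coordinates of (B1). Dropping the factor $1+O(s)$ costs $C\varepsilon\|w\|_\varrho$. So does replacing $w(y,s)$ by $w(y,0)$, because $\sigma(t)$ is nonincreasing in $|t|$ and hence
$$\sigma(s/\varepsilon)\,|w(y,s)-w(y,0)|^2\le C\varepsilon\int_{-\hat\varepsilon}^{\hat\varepsilon}\sigma(t/\varepsilon)\,|\nabla w(y,t)|^2\,dt.$$
What remains is $\bar\sigma\int_\Gamma gw$. Finally, (2) gives $\|w\|_\varrho\le C\delta\le C(\varepsilon+\gamma^{-q-1})$. ∎

## 3. Proof of Theorem 1

### 3.1 The $L^2$ bound

Let $Lz=g$ with $\|g\|_{L^2}=1$. Elliptic regularity, (B1) and interpolation give
$$\|z^*\|_{W^{2,1}(D_h)}\le C\varepsilon,\qquad\|I_hz^*-z^*\|_{W^{1,1}(D_h)}\le Ch\varepsilon.$$
Apply Lemma 4 with $v=I_hz^*$ and divide by $\varepsilon$. The term $\mathcal E$ contributes at most $C(\varepsilon^2+\gamma^{-q-1})$. Replacing $v$ by $z^*$ in the integral costs $Ch\varepsilon$.

Integration by parts, (S) and $|\nabla\varrho|\le C/\varepsilon$ yield
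$$\frac1\varepsilon\Big|\int_S\varrho\,(X\cdot\nabla z^*+Yz^*)\Big|\le\frac{Ch^2}\varepsilon\Big(\frac1\varepsilon\|z^*\|_{W^{2,1}(S)}+\int_{\partial S}(|z^*|+|\nabla z^*|)\Big)\le\frac{Ch}\gamma.$$
Since $s\,\sigma(s/\varepsilon)$ is odd, the remaining term is
$$\frac1\varepsilon\int_\Gamma z(y)\int_{-\hat\varepsilon}^{\hat\varepsilon}s\,\sigma(s/\varepsilon)\big(R(y,0)+O(s)\big)\,ds\,dS=O(\varepsilon^2).$$
Lemma 5 now gives $|\int_\Gamma gw|\le C(h/\gamma+\varepsilon^2+\gamma^{-q-1})$. Taking the supremum over $g$ and using $|\alpha|\le Ch^2$ proves (4).

### 3.2 The $H^1$ bound

Fix $y\in\Gamma$. Write $B_r=B(y,r)$ and
$$K_0=|\nabla\phi(y)|A(y),\qquad[F]_r=\big(\operatorname{avg}_{B_r}|F|^2\big)^{1/2},\qquad E(r)=\min_{\xi\in\mathbb R^N}[\nabla w-\xi]_r.$$
The matrices $K_0$ range over a compact set of positive definite matrices. All constants below are independent of $y$. The next lemma holds for any continuous piecewise affine $w$.

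**Lemma 6.** There are $\theta\in(0,\frac12)$ and $\mu\ge2/\theta$ with the following property. Suppose $r\ge\mu h$ and
$$\big|\operatorname{avg}_{B_r}K_0\nabla w\cdot\nabla v\big|\le\eta\,[\nabla v]_r$$
for all piecewise affine finite element functions $v$ supported in $B_r$. Then $E(\theta r)\le\frac12E(r)+\mu\eta$.

*Proof.* Scale to $r=1$. By interior regularity, choose $\theta$ so that $E(\theta)\le\frac14E(1)$ for all solutions of $\operatorname{div}(K_0\nabla z)=0$ in $B_1$.

If no $\mu$ works, there are counterexamples $w_i,K_i,\eta_i$ with $h_i\le1/i$ and $E_i(\theta)>\frac12E_i(1)+i\eta_i$. Subtracting an affine function preserves the hypothesis. We may thus assume that $w_i$ and $\nabla w_i$ have mean zero on $B_1$, and that $E_i(1)=1$. Since $E_i(\theta)\le\theta^{-N/2}$, we get $\eta_i\to0$. Along a subsequence, $K_i\to K$ and $w_i\to z$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$.

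Let $\psi\in C_c^\infty(B_1)$. Testing with $I_{h_i}\psi$ shows that $\operatorname{div}(K\nabla z)=0$. Since $w_i$ is affine on each element,
$$\|\nabla(\psi w_i-I_{h_i}(\psi w_i))\|_{L^2}\le C_\psi h_i\|w_i\|_{H^1(B_1)}\to0.$$
Testing with $I_{h_i}(\psi w_i)$ therefore gives
$$\int\psi\,K_i\nabla w_i\cdot\nabla w_i\to-\int z\,K\nabla z\cdot\nabla\psi=\int\psi\,K\nabla z\cdot\nabla z.$$
Hence $\nabla w_i\to\nabla z$ strongly in $L^2(B_\theta)$. This yields the contradiction $\frac12\le\lim E_i(\theta)\le\frac14$. ∎

**Step 1: the local equation.** Choose $c_*\in(0,1]$ with $B_{c_*\varepsilon}\subset\{|\phi|<\varepsilon\}$, and put $\Lambda(y)=[w]_{c_*\varepsilon}+[\nabla w]_{c_*\varepsilon}$. Note that $\varrho\ge c$ on $\{|\phi|<\varepsilon\}$. The trace inequality in the variable $s$, Fubini's theorem, (B2) and (2) give
$$\|w\|_{L^2(\Gamma)}^2+\int_\Gamma\Lambda^2\le C\varepsilon^{-1}\|w\|^2_{H^1(\{|\phi|<\varepsilon\})}\le C\delta^2.\tag{8}$$

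Let $h\le r\le c_*\varepsilon$, and let $v\in W_h$ be supported in $B_r$. On elements in $B_r$, the matrix $|T|^{-1}Q_T[\varrho I_hA^e]\,|\nabla I_h\phi|$ differs from $K_0$ by at most $Cr/\varepsilon$.

Poincaré's inequality gives $[v]_r\le Cr[\nabla v]_r$. Hölder's inequality and the embedding $H^1\subset L^6$ on $B_{c_*\varepsilon}$ give $[w]_r\le C(\varepsilon/r)^{1/2}\Lambda$. These two bounds control the zeroth-order terms. Lemma 4 thus implies
$$\big|\operatorname{avg}_{B_r}(K_0\nabla w-\varrho X)\cdot\nabla v\big|\le C\eta(r)[\nabla v]_r,\tag{9}$$
where
$$\eta(r)=\frac r\varepsilon[\nabla w]_r+\Big(\frac r\varepsilon\Big)^{1/2}\Lambda+r^2+\sup_{B_r}\omega.$$
As $|X|\le Ch$, Lemma 6 gives, for $\mu h\le r\le c_*\varepsilon$,
$$E(\theta r)\le\tfrac12E(r)+C(\eta(r)+h).\tag{10}$$

**Step 2: weighted means.** Choose a smooth function $\psi$ of $x\cdot K_0^{-1}x$ with integral one, supported in an ellipsoid $\{x\cdot K_0^{-1}x\le c\}\subset B(0,\frac12)$. The function $\psi-\theta^{-N}\psi(\cdot/\theta)$ has integral zero and is radial after a linear change of variables. By Newton's theorem it equals $\operatorname{div}(K_0\nabla\Psi)$ for some $\Psi\in C_c^\infty(B(0,\frac12))$. The derivatives of $\psi$ and $\Psi$ can be bounded independently of $y$.

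Set $\xi(r)=r^{-N}\int\psi((x-y)/r)\,\nabla w\,dx$. Fix a component $b$ and put $\zeta(x)=r(\partial_b\Psi)((x-y)/r)$. Then $|\nabla\zeta|+r|D^2\zeta|\le C$, and integration by parts gives
$$\xi_b(r)-\xi_b(\theta r)=r^{-N}\int K_0\nabla w\cdot\nabla\zeta.$$
Split the integrand as
$$(K_0\nabla w-\varrho X)\cdot\nabla I_h\zeta+(K_0\nabla w-\varrho X)\cdot\nabla(\zeta-I_h\zeta)+\varrho X\cdot\nabla\zeta.$$
The first term contributes at most $C\eta(r)$, by (9). The second contributes at most $C(h/r)(E(r)+h)$, since any constant vector may be subtracted from $\nabla w$. The third contributes at most $Ch^2/r$, by (S) and integration by parts. Thus, for $\mu h\le r\le c_*\varepsilon$,
$$|\xi(r)-\xi(\theta r)|\le C\eta(r)+C\frac hr\big(E(r)+h\big).\tag{11}$$

**Step 3: iteration.** Let $r_i=\theta^i\lambda\varepsilon$, where the constant $\lambda\le c_*$ is fixed below. We may assume $\gamma\ge\mu/\lambda$. Let $m$ be the first index with $r_m<\mu h$. Then $r_m\ge2h$ and $m\le C(1+\log\gamma)$. Put
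$$\Phi=\max_{i\le m}[\nabla w]_{r_i},\qquad Z=\sum_{i<m}\eta(r_i).$$
We sum the geometric series in $Z$. For even $q\ge2$ we also use $\varepsilon\gamma^{-q-1}(1+\log\gamma)\le Ch$. The result is
$$Z\le C\big(\lambda\Phi+\Lambda+\varepsilon^2+\ell\gamma^{-q-1}+h\big).$$
By (10), $\max_iE(r_i)\le E(r_0)+C(Z+h)$. Since $\sum_{i<m}h/r_i\le C$, (11) then gives
$$\max_i|\xi(r_i)|\le|\xi(r_0)|+C\big(E(r_0)+Z+h\big).$$
Moreover, $[\nabla w]_r\le|\xi(r)|+CE(r)$ and $|\xi(r_0)|+E(r_0)\le C\lambda^{-N/2}\Lambda$. Therefore
$$\Phi\le C\lambda\Phi+C\big(\lambda^{-N/2}\Lambda+h+\varepsilon^2+\ell\gamma^{-q-1}\big),$$
with $C$ independent of $\lambda$. Fix $\lambda$ so that $C\lambda\le\frac12$.

Almost every $y\in\Gamma$ lies in an element $T$ with $|T\cap\Gamma|>0$ and $|\nabla_\Gamma w(y)|\le|\nabla(w|_T)|$. This element lies in $B_{r_m}$, and (H) gives $|T|\ge c|B_{r_m}|$. Hence
$$|\nabla_\Gamma w(y)|\le C\Phi\le C\big(\Lambda(y)+h+\varepsilon^2+\ell\gamma^{-q-1}\big).$$
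Square and integrate over $\Gamma$. With (8) and $\|\alpha\|_{W^{1,\infty}}\le Ch$, this proves (3). ∎

## 4. Proof of Theorem 2

**A subdivision that changes the rule.** Regard triangles as having ordered vertices. Split the reference triangle $\hat T$ at an interior point $\hat z$, obtaining $\hat T_i$ by replacing the $i$th vertex with $\hat z$. The functional $\mathcal D=\sum_iQ_{\hat T_i}-Q_{\hat T}$ vanishes on $\mathbb P_q$. We claim that, for some $\hat z$, it does not vanish on $\mathbb P_{q+1}$.

Suppose otherwise, and let $\hat z$ tend to an edge midpoint. By continuity and affine invariance, bisecting any edge of any triangle leaves the composite rule unchanged on $\mathbb P_{q+1}$. Repeated bisection produces arbitrarily fine partitions, on which the composite rule converges to the integral. So $Q_{\hat T}$ is exact on $\mathbb P_{q+1}$, a contradiction.

Fix such a $\hat z$. Powers of linear forms span the homogeneous polynomials. Hence $\Theta(\xi)=\mathcal D\big((\xi\cdot\hat x)^{q+1}\big)$ is a nonzero homogeneous polynomial in $\xi$.

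**Two meshes.** In this example $\Pi=p$, so
$$b_h(w,1)=-\frac4\varepsilon\sum_{T\subset D_h}Q_T[\varrho\,I_hu^e]\,|\nabla I_h\phi|.\tag{12}$$
Start from a square grid of spacing $h/\sqrt2$, with each square cut diagonally so that one half is $T=x_T+(h/\sqrt2)\hat T$. Put $s_T=\phi(x_T)/\varepsilon$ and $\nu_T=x_T/|x_T|$.

If $|s_T|<\frac12$ and $\gamma$ is large, then $T$ and its three children are all retained by the scheme. On $T$, both before and after splitting,
$$|\nabla I_h\phi|=2+O(\varepsilon),\qquad I_hu^e=u(\nu_T)+O(\varepsilon),\qquad\varrho=\sigma\big(s_T+\sqrt2\,\gamma^{-1}\nu_T\cdot\hat x\big)+O(\varepsilon).$$
By Taylor's theorem, splitting $T$ changes (12) by
$$-\frac{4h^2}\varepsilon\Big[\frac{(\sqrt2/\gamma)^{q+1}}{(q+1)!}\,\sigma^{(q+1)}(s_T)\,u(\nu_T)\Theta(\nu_T)+O(\gamma^{-q-2}+\varepsilon)\Big].$$

Choose an arc of $\Gamma$ on which $|u\Theta|\ge c$, and an interval in $(-\frac12,\frac12)$ on which $|\sigma^{(q+1)}|\ge c$. Split every such $T$ with $\nu_T$ in the arc and $s_T$ in the interval. The new mesh is conforming, has the same $h$, and has mesh constants depending only on $\hat z$.

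For large $\gamma$, at least $c\varepsilon/h^2$ triangles are split, and their leading terms have the same sign. For $\gamma\ge\gamma_1$ and small $h$, one of the two meshes therefore satisfies $|b_h(w,1)|\ge c\gamma^{-q-1}$. On that mesh, Lemma 5 with $z=g=1$ gives
$$c\gamma^{-q-1}\le C\|w\|_{L^2(\Gamma)}+C(\varepsilon+\gamma^{-q-1})^2.$$
Increase $\gamma_1$ to absorb the term $\gamma^{-2q-2}$, let $h\to0$, and use $|\alpha|\le Ch^2$. ∎

## 5. Proof of Theorem 3

Here $I_h$ has degree $k$, and $w,v$ denote generic functions. Set
$$\|v\|_{i,h}^2=h^{-1}\sum_{T\subset\Omega_h}\|v\|_{H^i(T)}^2,\qquad|v|_\nu^2=h^{-1}\|\partial_\nu v\|_{L^2(\Omega_h)}^2.$$
On $\Omega_h$ we have $|d|\le Ch$ and $|\nabla\chi_h|\le C/h$. Consequently
$$|a(w,v)|\le C\|w\|_{1,h}\|v\|_{1,h},\qquad\|g^e\|_{i,h}\le C\|g\|_{H^i(\Gamma)}.$$
On an element outside the band, every vertex satisfies $|d|>h$. So $d$ has a strict sign on that element, and $\chi_h=\chi$ there.

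On a fixed tubular neighbourhood $U$, use the coordinates $x=y+s\nu(y)$. Since $Dp=M(I-\nu\nu^T)$,
$$J\,dx=dS\,ds,\qquad Gv=\nabla_\Gamma v(\cdot,s),\qquad\partial_\nu v=\partial_sv.$$
Functions in $V_h$ extend to $H^1(U)$ by setting the remaining nodal values to zero.

### 5.1 Exact consistency

**Lemma 7.** If $Lz=g\in L^2(\Gamma)$ and $v\in H^1(U)$, then $a(z^e,v)=\int_{\Omega_h}\partial_\nu\chi_h\,g^ev\,J\,dx$.

*Proof.* The tangential field $Z=A\nabla_\Gamma z\in H^1(\Gamma)$ is independent of $s$. Let $v$ and $\psi$ be smooth, with $\nabla\psi$ compactly supported in $U$. Integrating by parts first in $s$ and then on $\Gamma$ gives
$$\iint\big(\partial_s\psi\,Z\cdot\nabla_\Gamma v-\partial_sv\,Z\cdot\nabla_\Gamma\psi\big)=\iint Z\cdot\nabla_\Gamma(v\,\partial_s\psi)=-\iint\partial_s\psi\,v\operatorname{div}_\Gamma Z.$$
By mollification and density, the two outer expressions are also equal for $\psi=\chi_h$ and $v\in H^1(U)$. Now use $A^eGz^e=Z$, $\partial_\nu z^e=0$ and $Lz=g$. ∎

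### 5.2 Stability

**Lemma 8.** For small $h$, each element $T\subset\Omega_h$ contains a ball $B_T$ of radius $ch$ such that the segment $[p(x),x]$ lies in $\Omega_h$ for every $x\in B_T$.

*Proof.* The piecewise affine interpolant of $d$ differs from $d$ by at most $C_0h^2$, and its modulus exceeds $\varepsilon$ on elements outside the band. Hence $\{|d|\le\varepsilon-C_0h^2\}\subset\Omega_h$.

Let $z$ be a marked vertex of $T$. All elements containing $z$ belong to the band, so $B(z,4\rho h)\subset\Omega_h$ for a fixed $\rho>0$. Let $x\in B(z,\rho h)$ and $x'\in[p(x),x]$. If $|x-x'|\le2\rho h$, then $x'\in B(z,4\rho h)$. Otherwise
$$|d(x')|=|d(x)|-|x-x'|\le\varepsilon-\rho h\le\varepsilon-C_0h^2.$$
In both cases $x'\in\Omega_h$. By mesh regularity, $T\cap B(z,\rho h)$ contains a ball of radius $ch$. ∎

**Lemma 9.** Let $v\in V_h$ and $F=A^eGv\cdot Gv+a_0^ev^2$. For small $h$,
$$c\|v\|_{1,h}^2\le\int_{\Omega_h}\partial_\nu\chi_h\,F\,J\,dx+C|v|_\nu^2.$$

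*Proof.* The Lipschitz map $p$ sends the $(N-2)$-skeleton of the mesh to a null set of $\Gamma$. For almost every $y$, the normal line through $y$ therefore meets $\Omega_h$, within $U$, in finitely many segments. Along each segment it passes from element to element transversally through faces. Let $\operatorname{Var}(y)$ be the sum of the total variations of $F$ on these segments, and let $F_0(y)=\lim_{s\downarrow0}F(y+s\nu(y))$.

*Step 1: the variation is controlled by the normal derivative.* For each $T$, fix a value $\nu_T$ of $\nu$ on $T$, and put
$$m_T=\|v\|_{W^{1,\infty}(T)},\qquad n_T=\|\nu_T\cdot\nabla v\|_{L^\infty(T)}+hm_T.$$
On $T$ we have $|\partial_\nu v|\le Cn_T$. Inverse estimates give
$$|D^2v\,\nu|\le|\nabla(\nu_T\cdot\nabla v)|+Ch|D^2v|\le Cn_T/h.$$
Hence $|\partial_\nu F|\le Cm_Tn_T/h$ on $T$.

Let $\Sigma=T\cap T'$ be a face between two band elements, with unit normal $\mathbf n_\Sigma$, and let $[\cdot]$ denote the jump across it. Since $v$ is continuous, $[\nabla v]$ is parallel to $\mathbf n_\Sigma$. Thus $|\nu\cdot\mathbf n_\Sigma|\,|[\nabla v]|=|[\partial_\nu v]|$, and
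$$|\nu\cdot\mathbf n_\Sigma|\,|[F]|\le C(m_T+m_{T'})(n_T+n_{T'}).$$
The Jacobian of $p|_\Sigma$ is $J|\nu\cdot\mathbf n_\Sigma|$. The area formula and equivalence of norms on polynomials give
$$\begin{aligned}\int_\Gamma\operatorname{Var}&\le\sum_T\int_T|\partial_\nu F|\,J+\sum_\Sigma\int_\Sigma|[F]|\,|\nu\cdot\mathbf n_\Sigma|\,J\\&\le Ch^{N-1}\Big(\sum_Tm_T^2\Big)^{1/2}\Big(\sum_Tn_T^2\Big)^{1/2}\le C\|v\|_{1,h}\big(|v|_\nu+h\|v\|_{1,h}\big).\end{aligned}\tag{13}$$

*Step 2: the weight has unit mass.* At the endpoints of each segment, $\chi_h=\chi$. So $\int\partial_s\chi_h\,ds$ equals $1$ on the segment containing $y$, and $0$ on the others. Also $\int|\partial_s\chi_h|\,ds\le C$. Subtract from $F$ the constant $F_0(y)$ on the segment containing $y$, and one of its own values on each other segment. This gives
$$\Big|\int\partial_s\chi_h\,F\,ds-F_0(y)\Big|\le C\operatorname{Var}(y).\tag{14}$$

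*Step 3: control of the whole band.* By Lemma 8, $F\le(F_0+\operatorname{Var})\circ p$ almost everywhere on $B_T$. Also $v^2+|\nabla v|^2\le C(F+|\partial_\nu v|^2)$, and $\|v\|_{H^1(T)}\le C\|v\|_{H^1(B_T)}$ for polynomials. With (14), we obtain
$$\|v\|_{1,h}^2\le C\int_\Gamma(F_0+\operatorname{Var})+C|v|_\nu^2\le C\int_{\Omega_h}\partial_\nu\chi_h\,FJ+C'\int_\Gamma\operatorname{Var}+C|v|_\nu^2.$$
Insert (13), apply Young's inequality, and take $h$ small. ∎

The $G\chi_h$ term in $a(v,v)$ is bounded by $C\|v\|_{1,h}|v|_\nu$, and $J\ge\frac12$ for small $h$. Lemma 9 and Young's inequality therefore give a $\tau_0$ such that
$$a(v,v)\ge c\|v\|_{1,h}^2\qquad(v\in V_h,\ \tau\ge\tau_0).\tag{15}$$

### 5.3 Quadrature and interpolation of the data

**Lemma 10.** Let $j\in\{0,1\}$ and $A,a_0,f\in W^{k+j,\infty}(\Gamma)$. For $w,v\in V_h$,
$$|(a-a_h)(w,v)|\le Ch\|w\|_{1,h}\|v\|_{1,h},\tag{16}$$
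$$|(a-a_h)(w,v)|+|(l-l_h)(v)|\le Ch^{k+j}\big(\|w\|_{k,h}+\|f\|_{W^{k+j,\infty}}\big)\|v\|_{1+j,h}.\tag{17}$$

*Proof.* On each element, $h\nabla\chi_h$ is a bounded constant vector. We can therefore write
$$a(w,v)=h^{-1}\sum_T\int_T(K\nabla w\cdot\nabla v+\kappa wv),\qquad l(v)=h^{-1}\sum_T\int_T\tilde fv.$$
The $W^{k+j,\infty}(T)$ norms of $K$ and $\kappa$ are at most $C$, and that of $\tilde f$ is at most $C\|f\|_{W^{k+j,\infty}}$.

Since $|d|\le Ch$ in the band, $|I_hd\,\nabla I_h\nu-d\,\nabla\nu|\le Ch^{k+1}$. Interpolating the data thus changes $K$ and $\kappa$ pointwise by at most $Ch^{k+j}$, and $\tilde f$ by at most $Ch^{k+j}\|f\|_{W^{k+j,\infty}}$. These changes obey both claimed bounds.

It remains to estimate the quadrature error for the exact coefficients. Let $\zeta\in\mathbb P_i$, $m\ge1$ and $m+i\le2k$. Subtracting from $\psi$ a Taylor polynomial of degree $m-1$ shows that
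$$\Big|Q_T[\psi\zeta]-\int_T\psi\zeta\Big|\le Ch^m|T|\,\|\psi\|_{W^{m,\infty}(T)}\|\zeta\|_{L^\infty(T)}.$$
We apply this as follows.

- For (16), take $m=1$, with $(\psi,\zeta)=(K_{ab},\partial_bw\,\partial_av)$ and $(\psi,\zeta)=(\kappa w,v)$.
- For (17) with $j=0$, take $m=i=k$, with $(\psi,\zeta)$ equal to $(K_{ab}\partial_bw,\partial_av)$, $(\kappa w,v)$ and $(\tilde f,v)$.
- For (17) with $j=1$, use the same pairs and split $\zeta$ into its mean $\bar\zeta$ and the remainder. Take $(m,i)=(k+1,0)$ for the mean. Take $(m,i)=(k,k)$ for the remainder, which satisfies $\|\zeta-\bar\zeta\|_\infty\le Ch\|\nabla\zeta\|_\infty$.

Equivalence of norms on polynomials and the Cauchy–Schwarz inequality finish the proof. Derivatives of $w$ of order above $k$ vanish on each element, so only $\|w\|_{k,h}$ appears. ∎

### 5.4 Conclusion

**Solvability and conditioning.** By (15) and (16), $a_h(v,v)\ge c\|v\|_{1,h}^2$ for small $h$. If $\mathbf v$ is the vector of nodal values of $v$, inverse estimates give
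$$ch^{N-1}|\mathbf v|^2\le a_h(v,v)\le Ch^{N-3}|\mathbf v|^2.$$
The form $a_h$ is symmetric, and $|\Omega_h|\le Ch$. This proves the assertions about the linear system.

**The $H^1$ bound.** Normalise the relevant norm of $f$ to one. Elliptic regularity gives $\|u\|_{H^{k+1}(\Gamma)}\le C$. So $u_I=I_hu^e$ satisfies $\|u_I\|_{k,h}\le C$ and $\|u^e-u_I\|_{i,h}\le Ch^{k+1-i}$ for $i=1,2$.

For $v=u_I-u_h$, Lemma 7 and (17) with $j=0$ give
$$c\|v\|_{1,h}^2\le a_h(v,v)=(a_h-a)(u_I,v)+a(u_I-u^e,v)+(l-l_h)(v)\le Ch^k\|v\|_{1,h}.$$
With an inverse estimate, the error $e=u^e-u_h$ therefore satisfies $\|e\|_{1,h}+h\|e\|_{2,h}\le Ch^k$.

We now use the trace inequality of Hansbo and Hansbo, as stated in [1, Section 3]:
$$\|\psi\|_{L^2(T\cap\Gamma)}^2\le C\big(h^{-1}\|\psi\|_{L^2(T)}^2+h\|\nabla\psi\|_{L^2(T)}^2\big),\qquad\psi\in H^1(T).$$
Applying it to $e$ and $\nabla e$ and summing over the elements proves (6).

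**The $L^2$ bound.** Let $g=e|_\Gamma$, $Lz=g$ and $z_I=I_hz^e$. Write $\|g\|$ for the $L^2(\Gamma)$ norm. Then $\|z^e-z_I\|_{1,h}\le Ch\|g\|$ and $\|z_I\|_{2,h}\le C\|g\|$.

Symmetry, Lemma 7 and integration by parts in $s$ give
$$a(e,z^e)=\int_{\Omega_h}\partial_\nu\chi_h\,g^ee\,J=\|g\|^2-\int_{\Omega_h}(\chi_h-\chi)\,g^e\,\partial_\nu e\,J.$$
The last integral has modulus at most $Ch\|g\|\,\|e\|_{1,h}\le Ch^{k+1}\|g\|$. On the other hand, Lemma 7 and (5) give
$$a(e,z^e)=a(e,z^e-z_I)+(l-l_h)(z_I)+(a_h-a)(u_I,z_I)+(a_h-a)(u_h-u_I,z_I).$$
Each term has modulus at most $Ch^{k+1}\|g\|$: the first by continuity of $a$, the next two by (17) with $j=1$, and the last by (16). Hence $\|g\|\le Ch^{k+1}$, which is (7). ∎
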